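\documentclass{amsart}

\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\wt}{\widetilde}
\newcommand{\lc}{\mathrm{lc}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
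\newtheorem{rem}[thm]{Remark}
\newtheorem{setting}[thm]{Setting}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{thm}

\title[Extension theorems with coefficients]{Extension theorems for differential
forms with coefficients in local systems and harmonic bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(Z,\Delta)$ be a pair, and let $V$ be a complex local system or a tame
harmonic bundle of rank $r$ on $Z_{\reg}\setminus\lfloor\Delta\rfloor$. If the
pair is log canonical, we prove that logarithmic $p$-forms with values in $V$
remain logarithmic on every log resolution, for all $p\geq 0$.

For arbitrary pairs, we bound the poles by a multiple of the divisor that
measures the failure of log canonicity. The factor is $(r-1)/2$ for $p=0$ and
$(r+1)/2$ for $p>0$, and both values are optimal. Conversely, for reduced
$\Delta$ the extension theorem with coefficients characterizes log canonical
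pairs.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of main results}

\subsection{Introduction}

Let $(Z,\Delta)$ be a log canonical pair of dimension $n$, with log resolution
$\pi:\wt Z\to Z$. Write $\wt\Delta_{\lc}$ for the union of the prime divisors
that $\pi$ maps into the non-klt locus. Greb, Kebekus and Kov\'acs proved that
$\pi_*\Omega^p_{\wt Z}(\log\wt\Delta_{\lc})$ is reflexive if $\Delta$ is reduced
and $p\in\{1,n-1,n\}$, \cite[Thm.~1.1]{GKK10}. With Peternell, they later removed
both restrictions, \cite[Thm.~1.5]{GKKP11}. Smaller pole divisors and weaker
assumptions on the singularities were found by Graf--Kov\'acs \cite{GK14},
Kebekus--Schnell \cite{KS21} and Park \cite{Par23}. Versions for covers of
Campana orbifolds appear in \cite{Nun24,KRT26}.

These results concern forms with scalar coefficients. Forms that come from
families of varieties take their values in a flat bundle or a Higgs bundle, which
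exists only away from the singularities and the boundary. For such forms there is
an extension problem even if $p=0$ and $Z$ is smooth. The elliptic integrals
$$
\oint\frac{du}{\sqrt{u(u-x)(u-y)}}
$$
are multivalued functions on the complement of three concurrent lines in $\C^2$.
They grow only logarithmically at general points of the lines. However, they are
homogeneous of degree $-1/2$, so they have a pole on the blow-up of the origin.

If the monodromy near a point of $Z$ is finite, a finite cover reduces the
problem for local systems to the scalar case. By Braun's theorem \cite{Bra21},
this applies at klt points. At log canonical points the monodromy may be infinite
and non-unitary, and it need not underlie a variation of Hodge structure. The
closest precedent that we know is Koecher's principle for automorphic forms
\cite{Koe54}. It concerns Baily--Borel compactifications, which are log canonical
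\cite{Ale96}.

We prove the extension theorem with arbitrary flat or tame harmonic coefficients
on every log canonical pair. For all other pairs, such as the three lines above,
we give the optimal bound for the poles.

\subsection{Main results}

Precise definitions are recalled in Section~\ref{sec:notation}.

\begin{setting}\label{set:main}
Let $(Z,\Delta)$ be a pair of dimension $n$. Let $\pi:\wt Z\to Z$ be a log
resolution, and set $\wt D:=\Exc(\pi)+\pi^{-1}_*\lfloor\Delta\rfloor$. Let
$W\subseteq Z$ be open in the Euclidean topology, and let $V$ be a flat bundle or
a tame harmonic bundle of rank $r$ on
$$
U:=W_{\reg}\setminus\lfloor\Delta\rfloor .
$$
Let $V_0$ be its canonical extension across $\wt D$. For a flat bundle, this is
Deligne's extension whose residue eigenvalues have real parts in $[0,1)$. For a
harmonic bundle, it consists of the sections of the Higgs bundle whose norm grows
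more slowly than every negative power of an equation of $\wt D$.
\end{setting}

The open set $W$ allows for local systems that exist only on the link of a
singularity. Sheaves involving $V$ are analytic sheaves over $W$.

\begin{thm}[Extension theorem with coefficients]\label{thm:lc}
In Setting~\ref{set:main}, assume that $(Z,\Delta)$ is log canonical. Then the
sheaf
$$
\pi_*\bigl(V_0\otimes\Omega^p_{\wt Z}(\log\wt D)\bigr)
$$
is reflexive for every $0\leq p\leq n$. If $V$ is a flat bundle, then its
sections have residue zero along every component of $\wt D$ that is not contained
in $\wt\Delta_{\lc}$.
\end{thm}

\begin{rem}
For the trivial flat line bundle, Theorem~\ref{thm:lc} is
\cite[Thm.~1.5]{GKKP11}, and so contains \cite[Thm.~1.1]{GKK10}. With
coefficients, poles over an isolated non-klt point can occur in every degree
$p\geq1$; see Example~\ref{ex:cusp}.
\end{rem}

An arbitrary pair has a log canonical model
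$\lambda:(Z^{\lc},\Delta^{\lc})\to Z$. We define the \emph{defect} $\Gamma$ by
$$
K_{Z^{\lc}}+\Delta^{\lc}+\Gamma=\lambda^*(K_Z+\Delta).
$$
It is an effective $\Q$-Cartier divisor, and it vanishes exactly when
$(Z,\Delta)$ is log canonical. A $V$-valued form $\sigma$ has a real order
$\ord_E\sigma$ along each component $E$ of $\wt D$, which is non-negative exactly
when $\sigma$ is logarithmic along $E$. We call a holomorphic section of
$V\otimes\Omega^p_U$ a \emph{reflexive $V$-valued $p$-form} if it is logarithmic
along the components of $\lfloor\Delta\rfloor$.

\begin{thm}[Pole orders on arbitrary pairs]\label{thm:poles}
In Setting~\ref{set:main}, let $\sigma$ be a reflexive $V$-valued $p$-form. Then
every component $E$ of $\wt D$ over $W$ satisfies
\begin{equation}\label{eq:bound}
\ord_E\sigma\;\geq\;-c\cdot\ord_E\Gamma,\qquad\text{where }
c:=\begin{cases}(r-1)/2&\text{if }p=0,\\ (r+1)/2&\text{if }p>0.\end{cases}
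\end{equation}
For all $n\geq2$, $r\geq1$ and $0\leq p\leq n$, and for both kinds of
coefficients, there are examples where equality holds and $\ord_E\Gamma>0$.
\end{thm}

On a smooth variety this gives a growth estimate in terms of the log canonical
threshold.

\begin{cor}\label{cor:lct}
In Setting~\ref{set:main}, assume that $Z$ is smooth and that $\Delta=\{f=0\}$ is
reduced, with log canonical threshold $t$. Then every reflexive $V$-valued
$0$-form $\sigma$ satisfies
$$
\ord_E\sigma\geq-\tfrac12(r-1)(1-t)\cdot\ord_Ef .
$$
If $V$ is harmonic with metric $h$, then locally
$|\sigma|_h=O\bigl(|f|^{-(r-1)(1-t)/2-\varepsilon}\bigr)$ for all
$\varepsilon>0$.
\end{cor}

The scalar extension theorem holds for many singularities that are not log
canonical, for instance for all rational ones \cite{KS21}. With coefficients, log
canonicity is necessary.

\begin{thm}[Converse]\label{thm:converse}
Let $(Z,\Delta)$ be a pair of dimension $n$, with $\Delta$ reduced. Fix
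$0\leq p\leq n$, and assume that $p=n$ or $n=2$. If the sheaf in
Theorem~\ref{thm:lc} is reflexive for all $\pi$, all $W$ and all flat bundles
$V$, then $(Z,\Delta)$ is log canonical.
\end{thm}

\begin{rem}
There is no converse for $p=0$ and $n\geq3$, because isolated hypersurface
singularities then have simply connected links. We do not prove the assertion
about residues in Theorem~\ref{thm:lc} for harmonic bundles.
\end{rem}

\subsection{Outline of the paper}

Section~\ref{sec:notation} fixes the notation. In Section~\ref{sec:curves} we
study the leading term of a form along a boundary divisor. Its successive
derivatives span an invariant subbundle, whose degree on a curve can be bounded
from both sides. The count that produces the constant $c$ is the one familiar
from the Milnor--Wood and Arakelov inequalities; compare also
\cite[Prop.~3.2]{Nit91}. Section~\ref{sec:test} constructs suitable curves from
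the semipositivity theorem of Campana and P\u{a}un \cite{CP19}.

Theorems~\ref{thm:poles} and \ref{thm:lc} are proved in
Sections~\ref{sec:poles} and \ref{sec:lc}. The idea of extending a form backwards
through a minimal model program comes from \cite{GKKP11}. Graf \cite{Gra15}
combined residues with a negativity lemma in a related way. The examples are in
Section~\ref{sec:examples}, and Theorem~\ref{thm:converse} is proved in
Section~\ref{sec:converse}.

\part{TOOLS}

\section{Notation and standard facts}\label{sec:notation}

\subsection{Pairs}

We work over $\C$ and use the terminology of \cite{KM98}. A \emph{pair}
$(Z,\Delta)$ consists of a normal quasi-projective variety and a $\Q$-divisor
with coefficients in $[0,1]$ such that $K_Z+\Delta$ is $\Q$-Cartier. The
exceptional set of a log resolution is required to be a divisor which, together
with the strict transform of $\Delta$, has simple normal crossings (snc).

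\begin{fact}[{Log canonical models, \cite[Thm.~1.1]{OX12}}]
Every pair $(Z,\Delta)$ admits a unique projective birational morphism
$\lambda:Z^{\lc}\to Z$ with the following property. If $\Delta^{\lc}$ is the sum
of $\lambda^{-1}_*\Delta$ and all exceptional prime divisors, then
$(Z^{\lc},\Delta^{\lc})$ is log canonical and $K_{Z^{\lc}}+\Delta^{\lc}$ is
$\lambda$-ample.\qed
\end{fact}

The defect $\Gamma$ is $\lambda$-exceptional and $-\Gamma$ is $\lambda$-ample.
Hence $\Gamma\geq0$ by the negativity lemma.

\subsection{Coefficient systems}

Let $M$ be a complex manifold and $D=\sum D_i$ an snc divisor, with local
equations $y_i$.

\begin{defn}
A \emph{coefficient system} on $M\setminus D$ is a holomorphic vector bundle $V$
with one of the following structures.
\begin{enumerate}
\item \emph{Flat case:} an integrable holomorphic connection $\nabla$.
\item \emph{Harmonic case:} a Higgs field $\nabla=\theta$ and a pluriharmonic
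metric $h$. We require tameness: the coefficients of the characteristic
polynomial of $\theta$ extend to sections of the sheaves
$\Sym^k\Omega^1_M(\log D)$.
\end{enumerate}
\end{defn}

Tameness can be checked at general points of $D$ and is preserved by pull-back.
In Setting~\ref{set:main} it is required along $\wt D$, and this does not depend
on $\pi$.

A real divisor $P=\sum p_iD_i$ determines an extension $V_P$ of $V$ to $M$. In
the flat case, it is the logarithmic extension whose residue along $D_i$ has
eigenvalues with real parts in $[-p_i,1-p_i)$. In the harmonic case, it consists
of the sections $e$ with $|e|_h=O(\prod|y_i|^{-p_i-\varepsilon})$ for all
$\varepsilon>0$. For the following fact see \cite[II.5]{Del70} in the flat case,
and \cite[Chap.~8]{Moc07} and \cite[Sect.~21.3]{Moc11} in the harmonic case.

\begin{fact}\label{fact:lattice}
Let $V$ be a coefficient system of rank $r$.
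\begin{enumerate}
\item The sheaves $V_P$ are locally free and increase with $P$. One has
$\nabla V_P\subseteq V_P\otimes\Omega^1_M(\log D)$ and $V_{P+D_i}=V_P(D_i)$.
Moreover, $V_{P+\varepsilon D_i}=V_P$ for $0<\varepsilon\ll1$.
\item If $S$ is a component of $D$ and $0<\varepsilon\ll1$, then
$\Gr_SV_P:=V_P/V_{P-\varepsilon S}$ is a locally free $\sO_S$-module of rank at
most $r$, independent of $\varepsilon$.
\item In the harmonic case, $V_P$ has local frames $v_1,\dots,v_r$, with weights
$a_{ik}\in[0,1)$, such that the quantities
$$
\Bigl|\sum_kf_kv_k\Bigr|_h\cdot\prod_i|y_i|^{p_i}
\qquad\text{and}\qquad
\sum_k|f_k|\prod_i|y_i|^{a_{ik}}
$$
bound each other up to a constant times a power of $-\log\prod|y_i|$. The $v_k$
with $a_{ik}=0$ map to a frame of $\Gr_{D_i}V_P$, and the others map to zero.\qed
\end{enumerate}
\end{fact}

The sheaf $\sT_M(-\log D)|_S$ acts on $\Gr_SV_P$ through $\nabla$. The
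\emph{residue} along $S$ of a section of $V_0\otimes\Omega^p_M(\log D)$ is its
image in $\Gr_SV_0\otimes\Omega^{p-1}_S(\log(D-S)|_S)$.

\subsection{Orders of forms}

\begin{defn}
Let $\sigma$ be a section of $V\otimes\Omega^p$ on $M\setminus D$, and let $E$ be
a component of $D$. Then $\ord_E\sigma$ is the supremum of the real numbers $a$
such that $\sigma$ is a section of $V_{-aE}\otimes\Omega^p_M(\log E)$ near the
general points of $E$.
\end{defn}

If the supremum is finite, it is attained. In coordinates $(y,z_2,\dots,z_n)$
with $E=\{y=0\}$, we have $\ord_E\sigma\geq a$ if and only if the coefficients of
$\sigma$ with respect to $dy/y,dz_2,\dots,dz_n$ are $O(|y|^{a-\varepsilon})$ for
all $\varepsilon>0$. Here size is measured with $h$, or in a flat frame on
sectors. In particular, the order does not depend on the birational model on
which $E$ appears, and under a finite cover it is multiplied by the ramification
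index.

\begin{lem}\label{lem:hull}
In Setting~\ref{set:main}, let
$\sF:=\pi_*(V_0\otimes\Omega^p_{\wt Z}(\log\wt D))$. The sections of $\sF^{**}$
are the reflexive $V$-valued $p$-forms, and their orders along the components of
$\wt D$ are never $-\infty$. The sheaf $\sF$ is reflexive if and only if these
orders are non-negative for all local sections of $\sF^{**}$.
\end{lem}

\begin{proof}
The sheaf $\sF$ is coherent and torsion-free. It is locally free on the set over
which $\pi$ is an isomorphism, whose complement has codimension at least two.
Together with Hartogs' theorem this identifies $\sF^{**}$. The coherent torsion
sheaf $\sF^{**}/\sF$ is locally annihilated by a non-zero function, so the
sections of $\sF^{**}$ are meromorphic on $\wt Z$. The last assertion holds
because $V_0\otimes\Omega^p_{\wt Z}(\log\wt D)$ is locally free.
\end{proof}

\section{Coefficient systems along curves in the boundary}\label{sec:curves}

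\subsection{Orbifold curves}

\begin{setting}\label{set:orb}
Let $Y$ be a normal complex space of dimension $n$, let $D=\sum D_i$ be a reduced
divisor, and let $S$ be an irreducible component of $D$. Assume that every point
of $S$ is of one of two types.
\begin{enumerate}
\item The pair $(Y,D)$ is snc at the point, and $D$ has at most two branches.
\item The germ of $(Y,D)$ is $(\C^n,\{y=0\})/\mu_m$, where $\mu_m$ acts by
faithful characters on two coordinates $y,u$ and trivially on the others.
\end{enumerate}
\end{setting}

A neighborhood of $S$ is then an orbifold whose charts are \'etale in codimension
one. In this section and the next, a sheaf on $Y$ or $S$ means a compatible
system of sheaves on the charts. Thus $\sT:=\sT_Y(-\log D)|_S$ is locally free.

An \emph{orbifold curve} is a morphism $g:C\to S$ from a smooth, connected,
projective curve that lifts locally to the charts and whose image meets the set
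where $Y$ and $D$ are smooth. Two local lifts differ by a unique change of
charts, so sheaves can be pulled back to $C$.

For the rest of this section, let $V$ be a coefficient system of rank $r$ on the
complement of $D$ in a neighborhood of $S$. Let $P=\sum p_iD_i$ be a real divisor,
with coefficient $p_S$ along $S$. We set $\sW:=\Gr_SV_P$ and
$P\cdot C:=\deg g^*P$.

\subsection{The degree of an invariant subbundle}

\begin{prop}\label{prop:degree}
Let $\sS\subseteq\sW$ be a coherent subsheaf. Let $g:C\to S$ be an orbifold curve
through a point near which $\sS$ is a subbundle of rank $q\geq1$ that is
invariant under the action of $\sT$. Let $\sG\subseteq g^*\sW$ be the saturation
of the image of $g^*\sS$. Then
$$
\deg\sG\leq q\,P\cdot C .
$$
\end{prop}

\begin{proof}[Proof in the flat case]
Let $R$ be the endomorphism of $\sW$ induced by the residue of $\nabla$ along
$S$. It is the action of $y\partial_y$, so it preserves $\sG$ on an open subset
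of $C$, and hence everywhere. The trace $\tau$ of $R$ on $\sG$ is a constant with
real part $-qp_S$.

A local equation $y$ of $S$ gives a decomposition $\nabla=\nabla^y+R\,dy/y$,
where $\nabla^y$ is a connection on $\sW$ with logarithmic poles along
$(D-S)|_S$. For a unit $b$ we have $\nabla^{by}=\nabla^y-R\,db/b$. The pull-back
of $\nabla^y$ to $C$ preserves $\sG$, again by the identity theorem.

Choose a non-zero meromorphic section of $g^*\sO_Y(-S)$, and write it locally as
$b\cdot y$, where $b$ is now a meromorphic function on $C$. The connections
$\det\nabla^y-\tau\,db/b$ glue to a logarithmic connection on $\det\sG$. Its
residues add up to $-\deg\sG$. The terms $-\tau\,db/b$ contribute
$\tau\,S\cdot C$ to this sum. At a point where $g^*D_i$ has multiplicity $k$,
with $D_i\neq S$, the residue of $\det\nabla^y$ is $k$ times a sum of $q$
eigenvalues of the residue of $\nabla$ along $D_i$. Its real part is at least
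$-kqp_i$. Taking real parts, we obtain
$$
-\deg\sG\geq-qp_S\,S\cdot C-\sum_{D_i\neq S}qp_i\,D_i\cdot C=-q\,P\cdot C .
$$
\end{proof}

In the harmonic case, related inequalities are known through the theory of nearby
cycles; see \cite{Moc07,Bru17}. We give a direct argument based on the maximum
principle. It uses the following standard estimate, cf.~\cite[Sect.~4]{Sim90}.
Consider a harmonic bundle on a disc, with $\theta=A\,dz$, and a nowhere
vanishing holomorphic section $\ell$. By Hitchin's equation the curvature is
$-[A,A^*]\,dz\wedge d\bar z$. The commutator does not change if a scalar is
subtracted from $A$. Hence, at every point and for every $b\in\C$,
\begin{equation}\label{eq:hitchin}
\partial_z\partial_{\bar z}\log|\ell|_h^2\;\geq\;
\frac{\langle[A,A^*]\ell,\ell\rangle_h}{|\ell|_h^2}\;\geq\;
-\frac{|(A-b)\ell|_h^2}{|\ell|_h^2}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:degree} in the harmonic case]
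Suppose that $\deg\sG>q\,P\cdot C$.

\smallskip\noindent\emph{Step 1: Coordinates along the curve.}
Let $N$ be a small neighborhood of the graph of $g$ in $C\times Y$. Near the
finitely many points that $g$ sends to singular points of $Y$, we use instead the
graph of a lift of $g$ to a chart. Then $N$ is a manifold that contains $C$ and
projects onto $C$. It maps submersively to the charts of $Y$, and we pull back
$D$, $S$, $P$ and $V_P$ without changing the notation.

Choose finitely many small closed discs $K_j\subset C$, and closed discs $K_j'$
in their interiors that still cover $C$. Over a neighborhood of $K_j$, take
coordinates $(z,w)$ on $N$ such that $z$ is a coordinate on $C$, and
$$
C=\{w=0\},\qquad S=\{w_1=0\}.
$$
Write $\Box:=\partial_z\partial_{\bar z}$, with $w$ held fixed, and let $x$ be a
local equation of $D-S$.

Glue the functions $|w|^2$ to a function $\rho^2$, using a partition of unity on
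$C$. The coordinate changes preserve $\{w=0\}$. Hence $\rho$ is comparable to
$|w|$, and for $L:=-\log\rho$ the functions $\partial_zL$ and $\Box L$ are
bounded. Choose smooth metrics on the bundles $\sO_N(D_i)$, with canonical
sections $s_i$, and set
$$
\phi:=L+\sum_i\log|s_i| .
$$
After rescaling the metrics and shrinking $N$, we have $\phi\leq0$ and $L\geq2$.
The function $\Box\phi$ is bounded on $N\setminus D$, and
$\log|x|\geq\phi-O(1)$.

\smallskip\noindent\emph{Step 2: Almost subharmonic functions.}
Set $\sE:=\bigwedge^qV_P$, with the norm $\|e\|:=|e|_h\prod|s_i|^{qp_i}$. Let
$\sK$ be the kernel of the surjection $\sE\to\bigwedge^qg^*\sW$. The line
subbundle $\sL:=\det\sG$ of $\bigwedge^qg^*\sW$ is invariant under $\theta(\xi)$
for every logarithmic vector field $\xi$. By our assumption on its degree, $\sL$
has a smooth metric for which the curvature of $\sL\otimes\sO_N(-qP)|_C$ is
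positive. Choose a generator $\bar\ell_j$ of $\sL$ near $K_j$, lift it to a
section $\ell_j$ of $\sE$, and set
$$
u_j:=\log\|\ell_j\|-\log|\bar\ell_j(z)| .
$$

Expand sections of $\sE$ in the wedge products of a frame from
Fact~\ref{fact:lattice}(3), and consider the coefficients of those products that
have weight zero along $S$. For $\ell_j$, these coefficients have no common zero
on $C$. For a section $e$ of $\sK$, they all vanish on $C$. The weights along
$D-S$ are less than $q$. It follows that there is a number $a>0$ with
\begin{align}
q\phi-O(\log(L-\phi))\;\leq\;u_j&\leq O(\log(L-\phi)),\label{eq:u}\\
\log\|e\|&\leq-aL+O(\log(L-\phi)).\label{eq:e}
\end{align}

Call a sequence of points of $N\setminus D$ \emph{good} if $L\to\infty$ and
$\phi/L\to0$. By \eqref{eq:u} and \eqref{eq:e}, along a good sequence we have
$\|e\|/(|x|\,\|\ell_j\|)\to0$ for every fixed local section $e$ of $\sK$. We use
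this twice.

First, $\ell_j-g_{jk}\ell_k$ lies in $\sK$, where the $g_{jk}(z)$ are the
transition functions of $\sL$. Second, the vector field $x\partial_z$ is
logarithmic, so $\theta(x\partial_z)\ell_j-b\ell_j$ lies in $\sK$ for some
holomorphic function $b(z)$. Applying \eqref{eq:hitchin} to $\bigwedge^qV$, with
the scalar $b/x$, gives $\liminf\Box\log|\ell_j|_h\geq0$. For the remaining terms
of $u_j$, the value of $\Box$ extends continuously to $C$, where it is positive
by the choice of the metric on $\sL$. Thus there is a number $\eta>0$ such that
along every good sequence, wherever the functions are defined,
\begin{equation}\label{eq:good}
u_j-u_k\to0\qquad\text{and}\qquad\liminf\Box u_j\geq3\eta .
\end{equation}

\smallskip\noindent\emph{Step 3: The maximum principle.}
Choose smooth functions $\beta_j$ on $K_j$ that vanish on $K'_j$, are negative on
$\partial K_j$, and satisfy $|\Box\beta_j|\leq\eta$. Choose $\delta>0$ with
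$\delta|\Box\phi|\leq\eta$. For $t\gg0$, maximize
$$
\Psi_j:=u_j+\beta_j(z)+\delta\phi-(L-2t)^2/t
$$
over all $j$ and all points of $N\setminus D$ with $z\in K_j$ and
$t\leq L\leq3t$. The maximum exists because $\Psi_j\to-\infty$ near $D$, by
\eqref{eq:u}.

On a fixed disc transversal to $S$ at a general point of $C$, the function $\phi$
is bounded. Evaluating at a point of this disc where $L=2t$, we see that the
maximum is at least $-O(\log t)$. On the other hand, \eqref{eq:u} gives
$u_j\leq O(\log t)-\delta\phi/2$. At a maximum point we therefore have
$$
-\delta\phi/2+(L-2t)^2/t=O(\log t).
$$
So the maximum points form a good sequence as $t\to\infty$, and $L/t\to2$.

For large $t$ a maximum point does not lie over $\partial K_j$. Otherwise, by
\eqref{eq:good}, an index $k$ with $z\in K_k'$ would give a larger value. It is
thus an interior local maximum of $\Psi_j$, and $\Box\Psi_j\leq0$ there. But
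$\Box\bigl((L-2t)^2/t\bigr)\to0$ along the sequence, so \eqref{eq:good} gives
$\liminf\Box\Psi_j\geq\eta$. This is a contradiction.
\end{proof}

\subsection{Derivatives of a leading term}

\begin{prop}\label{prop:osc}
Let $\tau:\bigwedge^p\sT\to\sW$ be a non-zero morphism, and let $c$ be the
constant of \eqref{eq:bound}. There is a nowhere dense analytic subset
$A\subset S$ with the following property. Let $g:C\to S$ be an orbifold curve
with $g(C)\not\subseteq A$, and let $\kappa\geq0$ be a number such that every
subsheaf of $g^*\sT^*$ has degree at most $\kappa$. Then
$$
P\cdot C\geq-c\kappa .
$$
\end{prop}

\begin{proof}
Set $\sS_{-1}:=0$, let $\sS_0$ be the image of $\tau$, and define coherent
subsheaves of $\sW$ by $\sS_{k+1}:=\sS_k+\nabla_{\sT}\,\sS_k$. The induced maps
$\sT\otimes(\sS_k/\sS_{k-1})\to\sS_{k+1}/\sS_k$ are $\sO_S$-linear and
surjective. We obtain surjections
\begin{equation}\label{eq:surj}
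\sT^{\otimes k}\otimes\textstyle\bigwedge^p\sT\longrightarrow\sS_k/\sS_{k-1}.
\end{equation}
Let $r_k$ be the generic rank of $\sS_k/\sS_{k-1}$, and let $l\geq0$ be the first
index with $r_{l+1}=0$. Set $q:=r_0+\dots+r_l\leq r$. Since $r_0,\dots,r_l$ are
all positive,
$$
\sum_{k=0}^lk\,r_k\leq0+1+\dots+(q-1)=\frac{q(q-1)}2 .
$$
Choose $A$ so that $\sS_0,\dots,\sS_{l+1}$ are subbundles outside $A$. There
$\sS_l=\sS_{l+1}$, so $\sS_l$ is invariant.

The positive Harder--Narasimhan slopes of $g^*\sT^*$, counted with multiplicity,
add up to at most $\kappa$. Hence $g^*\sT$ and all its exterior powers have
minimal slope at least $-\kappa$. Put $\epsilon:=0$ if $p=0$ and $\epsilon:=1$
otherwise. Minimal slopes add under tensor products, so the pull-back of the left
side of \eqref{eq:surj} has minimal slope at least $-(k+\epsilon)\kappa$.

Let $\sG_k\subseteq g^*\sW$ be the saturation of the image of $g^*\sS_k$. Then
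\eqref{eq:surj} induces a generically surjective map to the bundle
$\sG_k/\sG_{k-1}$, which has rank $r_k$. With Proposition~\ref{prop:degree} we
find
$$
q\,P\cdot C\geq\deg\sG_l\geq-\kappa\sum_{k=0}^l(k+\epsilon)r_k
\geq-q\kappa\Bigl(\frac{q-1}2+\epsilon\Bigr)\geq-qc\kappa .
$$
\end{proof}

\section{Test curves on dlt pairs}\label{sec:test}

Let $(Y,B)$ be a $\Q$-factorial dlt pair, set $D:=\lfloor B\rfloor$, and let $S$
be a component of $D$. Then $S$ is normal and $(Y,D)$ is dlt. By the structure of
dlt pairs in codimension two, \cite[Sect.~9]{GKKP11}, Setting~\ref{set:orb} holds
along a Zariski-open subset $S^\circ\subseteq S$ whose complement has codimension
at least two in $S$. We fix any such subset.

\begin{fact}[{Campana--P\u{a}un, \cite[Thm.~1.3]{CP19}}]\label{fact:CP}
Let $(X,\Theta)$ be a projective pair such that $X$ is smooth, $\Theta$ has snc
support and $K_X+\Theta$ is pseudo-effective. Let $\gamma:X'\to X$ be a Kawamata
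cover adapted to $\Theta$. Consider the orbifold cotangent bundle on $X'$, which
is generated by the pull-backs of the forms $x_i^{-b_i}dx_i$ if locally
$\Theta=\sum b_i\{x_i=0\}$. Then each of its quotients has non-negative degree on
$\gamma^*\alpha$, for every movable curve class $\alpha$ on $X$.\qed
\end{fact}

\begin{prop}\label{prop:test}
Let $f:Y\to Y'$ be a projective birational morphism that contracts $S$. Assume
that $K_Y+B$ is $f$-nef or that $-(K_Y+B)$ is $f$-ample. Let $F$ be a connected
component of a general fiber of $S\to f(S)$, let $d:=\dim F$, and let $H$ be an
ample divisor on $Y$. Then through a general point of $F$ there is an orbifold
curve $g:C\to F\cap S^\circ$ with the following properties.
\begin{enumerate}
\item The class of $g_*C$ on $F$ is a positive multiple of $(H|_F)^{d-1}$.
\item Every subsheaf of $g^*\sT^*$ has degree at most
$\kappa:=\max\{0,(K_Y+B)\cdot C\}$.
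\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: Adjunction.}
Write $(K_Y+B)|_S=K_S+B_S$. The pair $(S,B_S)$ is log canonical. The coefficient
of $B_S$ is one along $S\cap(D-S)$, and it is at least $1-1/m$ along a divisor
whose points are of type (2) in Setting~\ref{set:orb}; see
\cite[Sect.~4.1]{Kol13}. As the fiber is general, $F$ is normal and projective,
and the complement of $F\cap S^\circ$ has codimension at least two in $F$. With
$B_F:=B_S|_F$, the pair $(F,B_F)$ is log canonical and $K_F+B_F=(K_Y+B)|_F$.

If $-(K_Y+B)$ is $f$-ample, we replace $B_F$ by $B_F+\frac1kG$, where $k$ is
large and divisible and $G\in|-k(K_F+B_F)|$ is general. In both cases $(F,B_F)$
is now log canonical, and $K_F+B_F$ has degree $\max\{0,(K_Y+B)\cdot C\}$ on
every curve $C$ in $F$.

\smallskip\noindent\emph{Step 2: The curve.}
Let $X\to F$ be a projective log resolution, and let $\Theta$ be the sum of the
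strict transform of $B_F$ and all exceptional divisors. Then $K_X+\Theta$ is
pseudo-effective. Apply Fact~\ref{fact:CP}, with $\alpha$ the pull-back of
$H^{d-1}$, and let $X'\to F'\to F$ be the Stein factorization. The divisors
contracted by $X'\to F'$ have degree zero on $\gamma^*\alpha$. So the reflexive
sheaf that the orbifold cotangent bundle induces on $F'$ has non-negative minimal
slope with respect to $H$.

By the restriction theorem \cite{Fle84}, this sheaf is nef on a general complete
intersection curve $C'\subseteq F'$ of high multiples of $H$. Such a curve maps
into $S^\circ$, and into the set where $F$ and the support of $B_F$ are smooth.
Take a finite cover $C\to C'$ whose ramification indices over the points of type
(2) are divisible by the corresponding numbers $m$. The induced map $g:C\to F$ is
an orbifold curve that satisfies (1). It carries a nef bundle $\sN$ of degree
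$\kappa$, generated by the pull-backs of $x^{-b}dx,dz_2,\dots,dz_d$ wherever
$B_F=b\{x=0\}$.

\smallskip\noindent\emph{Step 3: Subsheaves of $g^*\sT^*$.}
By generic smoothness, the preimage of $F$ in each chart is smooth and
transversal to $D-S$. On the charts there are compatible exact sequences
\begin{gather*}
0\to\Omega^1_S(\log(D-S))\to\sT^*\to\sO_S\to0,\\
0\to\sO_F^{\oplus\dim f(S)}\to\Omega^1_S(\log(D-S))|_F\to
\Omega^1_F(\log(D-S))\to0 .
\end{gather*}
At a point of type (2), the chart of $F$ is given by $x=u^m$, so $du$ is a
constant multiple of $x^{-(1-1/m)}dx$. By Step~1, the pull-back of the orbifold
sheaf $\Omega^1_F(\log(D-S))$ is therefore a subsheaf of $\sN$.

It follows that a subsheaf of $g^*\sT^*$ has a filtration in which two graded
pieces embed into trivial bundles and the third embeds into $\sN$. The first two
have degree at most zero. The third has degree at most $\deg\sN=\kappa$, because
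$\sN$ is nef.
\end{proof}

\part{EXTENSION THEOREMS}

\section{Proof of the bound in Theorem~\ref*{thm:poles}}\label{sec:poles}

\subsection{Setup of notation}

Both sides of \eqref{eq:bound} are unchanged if $E$ is replaced by its strict
transform on a higher model. We may thus assume that $\pi$ is projective and
factors through $Z^{\lc}$. Set $Y_0:=\wt Z$ and
$B_0:=\pi^{-1}_*\Delta+\Exc(\pi)$. Then $K_{Y_0}+B_0$ is the sum of the pull-back
of $K_{Z^{\lc}}+\Delta^{\lc}$ and an effective divisor that is exceptional over
$Z^{\lc}$. In this situation a minimal model program over $Z^{\lc}$ with scaling
of an ample divisor terminates and contracts that effective divisor,
\cite[Thm.~3.4]{Bir12}. We obtain a sequence of flips and divisorial contractions
$$
(Y_0,B_0)\dashrightarrow(Y_1,B_1)\dashrightarrow\cdots\dashrightarrow
(Y_k,B_k)\longrightarrow Z^{\lc}
$$
of $\Q$-factorial dlt pairs, where $K_{Y_k}+B_k$ is the pull-back of
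$K_{Z^{\lc}}+\Delta^{\lc}$.

The divisor $\lfloor B_i\rfloor$ consists of the strict transform of
$\lfloor\Delta\rfloor$ and all divisors that are exceptional over $Z$. It
contains the support of the pull-back $\Gamma_i$ of $\Gamma$. By a
\emph{boundary component} of $Y_i$ we mean an irreducible component of the part
of $\lfloor B_i\rfloor$ that lies over $W$. The components of
$\lfloor B_i\rfloor$ are normal, so a boundary component is an open subset of one
of them. In particular, it is $\Q$-Cartier over $W$.

\subsection{Extension across one contraction}

\begin{prop}\label{prop:step}
Let $f:Y_i\to Y'$ be the morphism $Y_k\to Z$ or one of the divisorial
contractions $Y_i\to Y_{i+1}$. If \eqref{eq:bound} holds for all boundary
components of $Y_i$ that are not $f$-exceptional, then it holds for all boundary
components of $Y_i$.
\end{prop}

\begin{proof}
Write $(Y,B):=(Y_i,B_i)$ and $D:=\lfloor B\rfloor$. In the first case, $K_Y+B$ is
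$f$-nef and numerically equivalent to $-\Gamma_i$ over $Z$. In the second case,
$-(K_Y+B)$ is $f$-ample and $\Gamma_i=f^*\Gamma_{i+1}$. In both cases, every
curve $C$ contracted by $f$ satisfies
\begin{equation}\label{eq:gamma}
\Gamma_i\cdot C=-\max\{0,(K_Y+B)\cdot C\}.
\end{equation}
Consider the real divisor
$$
Q:=\sum_E\max\{0,\,-\ord_E\sigma-c\cdot\ord_E\Gamma\}\cdot E,
$$
where $E$ runs through the boundary components. Its coefficients are finite by
Lemma~\ref{lem:hull}, and it is effective and $f$-exceptional. Suppose that
$Q\neq0$.

\smallskip\noindent\emph{Step 1: A fiber on which $Q$ is negative.}
Let $e$ be the largest dimension of the image of a component of $Q$, and set
$d:=n-1-e\geq1$. Choose $e$ general hyperplane sections of $Y'$ whose
intersection meets the image of $Q$. This is possible because the last condition
holds on a non-empty Euclidean open set of choices. Intersect their preimages
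with $d-1$ general members of a very ample system $|H|$ on $Y$. The result is a
normal surface $\Sigma$.

The restriction $Q|_\Sigma$ is a non-zero effective combination of finitely many
compact curves, all contracted by $f$. Hence $(Q|_\Sigma)^2<0$. Expanding one
factor, we find a component $S$ of $Q$ and a connected component $F$ of a general
fiber of $f|_S$, of dimension $d$, such that
\begin{equation}\label{eq:neg}
Q\cdot H^{d-1}\cdot F<0 .
\end{equation}
This inequality persists when $F$ is moved to a nearby fiber.

\smallskip\noindent\emph{Step 2: The leading term along $S$.}
Outside a Zariski-closed subset of codimension at least two, $Y\setminus D$ maps
isomorphically to an open subset of $Z_{\reg}\setminus\lfloor\Delta\rfloor$. No
component of the closure of that subset lies in $D$, so the closure meets $S$ in
codimension at least two in $S$. We remove it from the set $S^\circ$ of
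Section~\ref{sec:test}. Then $V$ is a coefficient system on the complement of $D$
near $S^\circ$, and Section~\ref{sec:curves} applies to $S^\circ$.

Set $P:=c\,\Gamma_i+Q$. By the definition of $Q$ and Hartogs' theorem, $\sigma$
is a section of $V_P\otimes\Omega^p_Y(\log D)$ on every chart. Since $S$ is a
component of $Q$, the order $\ord_S\sigma$ equals $-p_S$. Therefore $\sigma$
induces a non-zero morphism $\tau:\bigwedge^p\sT\to\Gr_SV_P$.

\smallskip\noindent\emph{Step 3: The contradiction.}
Let $A\subset S^\circ$ be the set that Proposition~\ref{prop:osc} attaches to
$\tau$. After moving $F$, we may assume that $F\cap S^\circ\not\subseteq A$.
Proposition~\ref{prop:test} then gives an orbifold curve $g:C\to F\cap S^\circ$
that is not contained in $A$. By Proposition~\ref{prop:osc} and \eqref{eq:gamma},
$$
c\,\Gamma_i\cdot C+Q\cdot C=P\cdot C\geq-c\kappa=c\,\Gamma_i\cdot C .
$$
Thus $Q\cdot C\geq0$. This contradicts \eqref{eq:neg}, because the class of
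$g_*C$ is a positive multiple of $(H|_F)^{d-1}$.
\end{proof}

\subsection{End of proof}

Along the components of $\lfloor\Delta\rfloor$, inequality \eqref{eq:bound} holds
by assumption. Proposition~\ref{prop:step} for $Y_k\to Z$ shows that it holds for
all boundary components of $Y_k$. We now go backwards through the program. A flip
does not change the set of boundary components, and a divisorial contraction is
covered by Proposition~\ref{prop:step}. So \eqref{eq:bound} holds on $Y_0=\wt Z$.
The assertion about equality is proved in Example~\ref{ex:sharp}.\qed

\begin{proof}[Proof of Corollary~\ref{cor:lct}]
Let $E$ be an exceptional prime divisor on $Z^{\lc}$, with log discrepancy $a$
with respect to $(Z,0)$. Then $a\geq t\ord_Ef$, and the coefficient of $E$ in
$\Gamma$ is $\ord_Ef-a$. Hence $\Gamma\leq(1-t)\lambda^*\Delta$, and the first
claim follows from Theorem~\ref{thm:poles}. For the second, choose $\pi$ to be an
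isomorphism over $Z\setminus\Delta$. Then $\sigma$ is a section of $V_P$ for
$P=\frac12(r-1)(1-t)\,\pi^*\Delta$, which is the stated estimate.
\end{proof}

\section{Proof of Theorem~\ref*{thm:lc}}\label{sec:lc}

If $(Z,\Delta)$ is log canonical, then $\Gamma=0$. Reflexivity follows from
Lemma~\ref{lem:hull} and Theorem~\ref{thm:poles}, applied to all open subsets of
$W$.

It remains to consider the residues. Let $V$ be flat, let $\sigma$ be a reflexive
$V$-valued $p$-form, and let $E$ be a component of $\wt D$ that is not contained
in $\wt\Delta_{\lc}$. A general point of $E$ maps to a point $z$ at which
$(Z,\Delta)$ is klt. By Braun's theorem \cite{Bra21}, the smooth locus of a
suitable small neighborhood of $z$ has finite fundamental group. Its universal
cover extends to a finite normal cover $X$ of that neighborhood, \'etale in
codimension one. With the pulled-back boundary, $X$ is klt, so it has rational
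singularities, \cite[5.20, 5.22]{KM98}.

On $X_{\reg}$ the flat bundle $V$ is trivial, and $\sigma$ becomes a tuple of
ordinary $p$-forms. On a complex space with rational singularities, every
holomorphic form on the smooth locus extends holomorphically to any resolution,
\cite[Cor.~1.8]{KS21}. So the components of $\sigma$ do.

Near a general point of $E=\{y=0\}$, the normalized base change of the cover is
given by $y=u^m$. The bundle $V_0$ has a frame of sections $u^{k}v$, where $v$ is
a flat eigenvector of the monodromy and $0\leq k<m$. Those with $k=0$ give a
frame of $\Gr_EV_0$, and the others map to zero. The coefficients of $\sigma$
along the sections with $k=0$ are logarithmic forms that become holomorphic after
the substitution $y=u^m$. Their residues therefore vanish.\qed

\part{OPTIMALITY}

\section{Examples}\label{sec:examples}

\begin{example}[The constant $c$ is optimal]\label{ex:sharp}
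Let $Z=\C^n$, with coordinates $x,y,z_1,\dots,z_{n-2}$, and let
$\Delta=\{xy(x-y)=0\}$. The blow-up of $\{x=y=0\}$ is a log resolution. It is
also the log canonical model, and $\Gamma$ is its exceptional divisor $E$.

Consider the family of elliptic curves $w^2=u(u-x)(u-y)$ over
$Z\setminus\Delta$. Let $V'$ be its first cohomology, regarded either as a flat
bundle or as the associated system of Hodge bundles with the Hodge metric. The
class of $du/w$ is a section $s$ of $V'$. Its periods and its Hodge norm grow at
most logarithmically at the general points of $\Delta$, where the curves become
nodal. They are homogeneous of degree $-1/2$ in $(x,y)$. Hence $s^{r-1}$ is a
reflexive $0$-form with values in the rank $r$ bundle $V:=\Sym^{r-1}V'$, and
$\ord_Es^{r-1}=-(r-1)/2$.

The scalar forms
$$
\frac{x\,dy-y\,dx}{xy(x-y)}\qquad\text{and}\qquad\frac{dx\wedge dy}{xy(x-y)}
$$
are logarithmic along $\Delta$ and have order $-1$ along $E$. Multiply them by
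$s^{r-1}$ and by some of the $dz_j$. This gives reflexive $V$-valued forms of
every degree $1\leq p\leq n$ with order $-(r+1)/2$ along $E$.

Here the log canonical threshold is $2/3$, and the equation of $\Delta$ has order
$3$ along $E$. So Corollary~\ref{cor:lct} is optimal as well.
\end{example}

\begin{example}[Poles over the non-klt locus]\label{ex:cusp}
Let $W$ be a neighborhood of a cusp of a Hilbert modular variety of dimension
$n\geq2$ and of neat level. This is an isolated log canonical singularity, so
scalar $p$-forms have no poles over it for $p<n$, \cite[Cor.~1.2]{Par23}.

Let $z_1,\dots,z_n$ be the coordinates on the product of upper half planes. The
local fundamental group acts on $dz_1\wedge\dots\wedge dz_p$ through a character
of the group of units. The form therefore takes values in a flat line bundle,
whose monodromy around the exceptional divisors of a toroidal resolution is
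trivial. In toroidal coordinates, $2\pi i\,dz_k=\sum_j\mu_{jk}\,du_j/u_j$, where
all $\mu_{jk}$ are positive. For every $1\leq p\leq n$, the form has non-zero
residue along each exceptional divisor.
\end{example}

\section{Proof of Theorem~\ref*{thm:converse}}\label{sec:converse}

Assume that $(Z,\Delta)$ is not log canonical at a point $z$. By
Lemma~\ref{lem:hull}, it suffices to find a flat bundle $V$ near $z$ and a
reflexive $V$-valued $p$-form that has negative order along some divisor.

\subsection{Proof for $n$-forms}

Choose $W$ so that a multiple $\sO_W(m(K_Z+\Delta))$ has a generator $\omega$.
The local roots $\omega^{1/m}$ differ by constants, so they define an $n$-form
with values in a flat line bundle on $U$. Its order along a divisor $E$ is the
log discrepancy of $E$ with respect to $(Z,\Delta)$. This is zero for the
components of $\Delta$, and it is negative for some exceptional divisor over
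$W$.\qed

\subsection{Proof for surfaces}

Let $n=2$, and let $W$ be a small conical neighborhood of $z$.

\subsubsection*{Step 1: A cover with a curve of genus at least two}

The fiber of $Z^{\lc}\to Z$ over $z$ is a non-empty union of curves $A_i$. On the
normalization of $A_i$, the different has coefficients of the form $1-1/m$ or
$1$. It defines an orbifold $O_i$, with punctures at the points of coefficient
one. This orbifold is hyperbolic, because
$(K_{Z^{\lc}}+\Delta^{\lc})\cdot A_i>0$.

By the classification of log canonical surface germs with reduced boundary,
\cite[Thm.~4.15]{KM98}, the space $U$ is homotopy equivalent to a graph manifold,
cf.~\cite{Neu81}. Its pieces are Seifert manifolds $M_i\to O_i$, and possibly
twisted interval bundles over the Klein bottle. All pieces have incompressible
boundary, so $\pi_1(M_1)$ injects into $\pi_1(U)$. The latter group is residually
finite \cite{Hem87}.

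A finite quotient $G$ of $\pi_1(U)$ defines finite normal covers of $W$ and of
its preimage in $Z^{\lc}$. The normalization of a curve over $A_1$ is a Galois
cover of the normalization of $A_1$. Its group is the image of $\pi_1(M_1)$ in
$G$, modulo the central subgroup generated by the Seifert fiber.

The orbifold fundamental group of $O_1$ has trivial center. Given a non-trivial
element $a$ of it, choose $b$ with $[a,b]\neq1$, and lift both to $\pi_1(M_1)$.
If the commutator of the lifts survives in $G$, then $a$ survives in the Galois
group. We can therefore choose $G$ so that the ramification indices equal the
orbifold orders at the cone points and are as large as we like at the punctures.
By the Hurwitz formula, the curve over $A_1$ then has genus at least two.

\subsubsection*{Step 2: The flat bundle}

Let $X\to W$ be the cover just found. Let $\mu:\wt X\to X$ be a resolution with
snc exceptional curve $\sum E_i$, where $E_1$ has genus at least two. The space
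$\wt X$ retracts onto $\bigcup E_i$, and $\pi_1(E_1)$ is a free factor of its
fundamental group. So the uniformizing flat $SL_2$-bundle of $E_1$ extends to a
flat $SL_2$-bundle $\mathscr V$ on $\wt X$. The restriction $\mathscr V|_{E_1}$
has a quotient $K_{E_1}^{-1/2}$ of negative degree.

We claim that $\mu_*\Sym^m\mathscr V$ is not reflexive for $m\gg0$. Suppose that
it is, and let $\sM\subseteq\Sym^m\mathscr V$ be the reflexive hull of the image
of $\mu^*\mu_*\Sym^m\mathscr V$. This is a bundle of rank $m+1$, with
$\det\sM\cong\sO_{\wt X}(-\sum d_iE_i)$ for certain $d_i\geq0$. Reflexivity gives
$\mu_*\sM=\mu_*(\sM(E_i))$ for all $i$. Near the exceptional curve, $m+2$ general
sections generate $\sM$ outside a finite set. Consequently
$$
h^0\bigl(E_i,\sM(E_i)|_{E_i}\bigr)\leq\dim R^1\mu_*\sM
\leq(m+2)\dim R^1\mu_*\sO_{\wt X}.
$$
Riemann--Roch gives $\deg\sM|_{E_i}\leq O(m)$. Since
$-(\sum d_iE_i)^2=\sum d_i\deg\sM|_{E_i}$ and the intersection form is negative
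definite, we obtain $d_1=O(m)$.

On the other hand, the negative quotient defines a curve $C$ in the bundle
$\mathbb P(\mathscr V)$ of rank one quotients, with $\sO(1)\cdot C<0$. If a
section of $\sO(m)$ has multiplicity $k$ along $C$, then $\Sym^kN^*_C\otimes\sO(m)$
has a non-zero section. This forces $k\geq\delta m$ for a constant
$0<\delta\leq1$. Choose a local frame $e_0,e_1$ of $\mathscr V$ such that $e_1$
spans the kernel of the quotient along $E_1$. Then every section
$\sum f_je_0^{m-j}e_1^j$ of $\mu_*\Sym^m\mathscr V$ satisfies
$\ord_{E_1}f_j\geq\delta m-j$. Hence
$$
d_1\geq\sum_{0\leq j\leq\delta m}(\delta m-j)\geq\delta^2m^2/2 .
$$
For large $m$ this contradicts $d_1=O(m)$, and the claim follows.

\subsubsection*{Step 3: End of proof}

After shrinking $W$, we have a meromorphic section $s$ of some $\Sym^m\mathscr V$
whose pole divisor is non-zero and exceptional. Multiply a high power of $s$ by a
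K\"ahler $p$-form on $W$ that does not vanish identically on $U$. The product
still has negative order along an exceptional curve.

Let $V$ be the direct image on $U$ of the flat bundle in which this form takes
its values. Orders are multiplied by ramification indices under finite covers. So
we obtain a reflexive $V$-valued $p$-form on $W$ that has negative order along a
divisor over $z$.\qed

\end{document}
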